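\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Ac{\mathcal A}
\def\Bc{\mathcal B}
\def\Gc{\mathcal G}
\def\Sc{\mathcal S}
\def\Wc{\mathcal W}
\def\Ps{\mathscr P}
\def\eps{\varepsilon}
\def\pf{\noindent\textbf{Proof.} }
\def\ep{\hbox{ }\hfill$\Box$\medskip}
\def\epR{\hbox{ }\hfill$\lozenge$}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the dynamic programming principle\\
for zero-sum games of generalized McKean-Vlasov type}
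\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the dynamic programming principle (DPP) of Cosso and Pham
for zero-sum stochastic differential games of generalized McKean-Vlasov type, under
their assumptions. The set of strategies on a time interval is a Cartesian product
of sets of strategies on its two pieces, and the DPP is then one interchange of an
infimum with a supremum. We also derive the law invariance and the viscosity
property of the value functions, both from a Brownian rescaling of the controls.
These two companion statements need some corrections, which we justify by
counterexamples.
\end{abstract}

\section{Introduction}

In a zero-sum game of generalized McKean-Vlasov type, two players control a
diffusion whose coefficients depend on the law of the state and on the law of the
controls. Cosso and Pham \cite{CP} studied these games in the form \emph{strategy
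against control} of Fleming and Souganidis \cite{FS}. Their main theorem
(Theorem 4.1; we follow the numbering of the arXiv version) is the dynamic
programming principle (DPP) for the lower and upper value functions. See \cite{BZ}
for a recent application, and \cite{CGKPR,DPT} for later work with one player.

The proof in \cite{CP} regards the game as a deterministic one on a space of random
variables, and we keep this point of view. That proof then adds a state variable for
the running payoff and follows the classical argument of Elliott and Kalton
\cite{EK} and Evans and Souganidis \cite{ES}. One inequality comes from pasting
almost optimal strategies. The other comes from cutting an almost optimal strategy
and choosing two almost optimal controls against it. The proofs that we know for
such strategies in continuous time all have this form; see for instance Chapter VIII
of \cite{BCD} or the recent paper \cite{GYK}.

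Our main contribution (Theorem \ref{T:DPP}) is a proof of the same theorem, under
the same assumptions, by a single chain of equalities. Cutting and pasting are
inverse bijections, so the set of strategies is a product. It follows that the
operation of taking the value can be iterated like an integral,
\[
\Val_{t,T}\ =\ \Val_{t,s}\Val_{s,T},
\]
whatever the payoff (Lemma \ref{L:Fubini}). The DPP is this identity applied to the
payoff of the game. The extra state variable and the two chains of estimates for
almost optimal strategies are no longer needed. The ingredients are old: besides
cutting and pasting, we use only the interchange rule \eqref{swap}, which goes back
to the study of finite games in Section 13.5 of \cite{vNM}.

Our second contribution concerns the companion results of \cite{CP}: law invariance
(Proposition 3.1 there, Proposition \ref{P:Law} here) and the viscosity property
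(Theorem 5.1 there, Theorem \ref{T:Visco} here). Their original proofs rest on the
lemma in the appendix of \cite{CP}, which says that a measure preserving map of
$[0,1]$ is almost everywhere invertible, and which fails for $x\mapsto2x$ mod $1$.
For one player, law invariance was proved in \cite{CGKPR}; see also \cite{HS}. We
take from \cite{CGKPR} the reduction to discrete initial conditions, and from the
theory of the Lions derivative (Chapter 5 of \cite{CD}) the use of measure
isomorphisms on level sets. We add a Brownian rescaling, which turns controls into
deterministic paths in a fixed Polish space. The viscosity property then follows by
freezing the coefficients, as in \cite{ES}.

The companion statements are false if read literally, and we amend them in three
places. Law invariance needs continuous payoffs, as was observed in \cite{CGKPR}.
The time derivative of a test function has to be jointly continuous, as the original
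proof tacitly assumes. Finally, the second-order term of the lifted equation on
$L^2$ has to be redefined. None of this affects Theorem \ref{T:DPP}.

Section \ref{S:Form} describes the game. Section \ref{S:DPP} contains the whole
proof of the DPP; it comes first because it uses no property of the value functions.
Section \ref{S:Prop} treats continuity and law invariance, and Section \ref{S:BI}
the Bellman-Isaacs equations. The counterexamples are in the Appendix.

\section{Formulation of the stochastic differential game}\label{S:Form}

The setting is that of \cite{CP}. Fix $T>0$ and $q\in[1,\infty)$. A complete
probability space $(\Omega,\mathcal F,\P)$ carries a $d$-dimensional Brownian motion
$W$ and an independent $\sigma$-algebra $\Gc$, generated by a random variable with
an atomless law on a Polish space. Let $\Gc_t$ be generated by $\Gc$,
$(W_r)_{r\le t}$ and the null sets. We write $L^q(\Gc_t)$ for
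$L^q(\Omega,\Gc_t,\P;\R^n)$ and $\P_\xi$ for the law of $\xi$. The space $\Ps_q$ of
laws on $\R^n$ with finite $q$-th moment carries the Wasserstein distance $\Wc_q$,
and $\|\mu\|_q=\Wc_q(\mu,\delta_0)$.

The action sets $A$ and $B$ are Polish spaces. The sets of controls $\Ac$ and $\Bc$
consist of the $(\Gc_t)$-progressive processes on $[0,T]$ with values in $A$ and in
$B$. The coefficients $\gamma,\sigma,f$ take values in $\R^n,\R^{n\times d},\R$ and
are functions of $(x,\mu,a,b,\nu)\in\R^n\times\Ps_q\times A\times B\times
\Ps(A\times B)$, the last factor having the weak topology. The terminal payoff $g$
is a real function of $(x,\mu)$.

\medskip
\noindent\textbf{(A1)} The maps $\gamma,\sigma,f,g$ are Borel. Uniformly in
$(a,b,\nu)$, the maps $\gamma$ and $\sigma$ are Lipschitz in $(x,\mu)$ and bounded
at $(0,\delta_0)$. Moreover $|f|+|g|\le h(\|\mu\|_q)(1+|x|^q)$, with $h$ locally
bounded.

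\medskip
\noindent\textbf{(A2)} The maps $f$ and $g$ are continuous in $(x,\mu)$, uniformly
with respect to $(a,b,\nu)$.

\medskip
\noindent Local boundedness of $h$ is implicit in \cite{CP}, where it makes the
payoff finite. Assumption \textbf{(A2)} is not used before Section \ref{S:Prop}.

For $\xi\in L^q(\Gc_t)$, $\alpha\in\Ac$ and $\beta\in\Bc$, the state
$X=X^{t,\xi,\alpha,\beta}$ solves on $[t,T]$
\begin{equation}\label{state}
X_s=\xi+\int_t^s\gamma(\Theta_r)\,dr+\int_t^s\sigma(\Theta_r)\,dW_r,\qquad
\Theta_r:=\big(X_r,\P_{X_r},\alpha_r,\beta_r,\P_{(\alpha_r,\beta_r)}\big).
\end{equation}
This equation is well posed by the usual Picard iteration. Indeed, for $p\ge q$ we
have $\Wc_q(\P_\eta,\P_{\eta'})\le\|\eta-\eta'\|_p$, so by the
Burkholder-Davis-Gundy inequality the right-hand side is a contraction for the norm
$\|\sup_r|X_r|\|_p$ on intervals of a fixed small length. The same computation
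gives, uniformly in the controls,
\begin{equation}\label{est}
\begin{gathered}
\|X_s\|_p\le C_p(1+\|\xi\|_p),\qquad \|X_s-\xi\|_q\le C(1+\|\xi\|_q)\sqrt{s-t},\\
\|X_s^{t,\xi,\alpha,\beta}-X_s^{t,\xi',\alpha,\beta}\|_q\le C\|\xi-\xi'\|_q.
\end{gathered}
\end{equation}
The running payoff up to time $s$ and the total payoff are
\[
R_{t,s}(\xi,\alpha,\beta)=\E\int_t^sf(\Theta_r)\,dr,\qquad
J(t,\xi,\alpha,\beta)=R_{t,T}(\xi,\alpha,\beta)+\E\,g(X_T,\P_{X_T}).
\]
Both are bounded functions of the controls. By uniqueness in \eqref{state}, $X_s$
and $R_{t,s}$ depend only on the controls on $(t,s]$, up to $dr\otimes d\P$-null
sets, and $X$ agrees on $[s,T]$ with the solution started from $(s,X_s)$. Hence
\begin{equation}\label{flow}
J(t,\xi,\alpha,\beta)=R_{t,s}(\xi,\alpha,\beta)
+J\big(s,X_s^{t,\xi,\alpha,\beta},\alpha,\beta\big).
\end{equation}

\begin{Definition}
The set $\Bc_{\rm str}$ of strategies of player II consists of the maps
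$\beta[\cdot]\colon\Ac\to\Bc$ such that, for each $s\in[0,T]$, controls that agree
$dr\otimes d\P$-a.e.\ on $[0,s]$ have images that agree $dr\otimes d\P$-a.e.\ on
$[0,s]$. The set $\Ac_{\rm str}$ is defined symmetrically. The lower and upper value
functions are
\[
v(t,\xi)=\inf_{\beta[\cdot]\in\Bc_{\rm str}}\sup_{\alpha\in\Ac}
J(t,\xi,\alpha,\beta[\alpha]),\qquad
u(t,\xi)=\sup_{\alpha[\cdot]\in\Ac_{\rm str}}\inf_{\beta\in\Bc}
J(t,\xi,\alpha[\beta],\beta).
\]
\end{Definition}

Payoffs and strategies respect almost everywhere equality of controls, so from now
on we identify such controls. Also, $-u$ is the lower value of the game in which the
players are exchanged and $(f,g)$ becomes $(-f,-g)$. It therefore suffices to write
each proof for $v$.

\section{Dynamic programming principle}\label{S:DPP}

For $0\le t\le s\le T$, let $\Ac_{t,s}$ and $\Bc_{t,s}$ be the sets of restrictions
of controls to $(t,s]$; they are singletons if $t=s$. Let $\Sc_{t,s}$ be the set of
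maps $\beta[\cdot]\colon\Ac_{t,s}\to\Bc_{t,s}$ such that, for each $r\in[t,s]$,
\begin{equation}\label{NA}
\alpha=\tilde\alpha\ \text{ on }(t,r]\quad\Longrightarrow\quad
\beta[\alpha]=\beta[\tilde\alpha]\ \text{ on }(t,r].
\end{equation}
For a bounded function $\Phi$ on $\Ac_{t,s}\times\Bc_{t,s}$, put
\[
\Val_{t,s}\Phi:=\inf_{\beta[\cdot]\in\Sc_{t,s}}\ \sup_{\alpha\in\Ac_{t,s}}
\Phi(\alpha,\beta[\alpha]).
\]
If $\Phi$ also depends on the controls outside $(t,s]$, these are held fixed, as in
a partial integral.

\begin{Lemma}\label{L:Fubini}
For $0\le t\le s\le\tau\le T$ we have $\Val_{t,\tau}=\Val_{t,s}\Val_{s,\tau}$.
\end{Lemma}
\pf
Progressive processes can be concatenated, so
$\Ac_{t,\tau}=\Ac_{t,s}\times\Ac_{s,\tau}$ and
$\Bc_{t,\tau}=\Bc_{t,s}\times\Bc_{s,\tau}$. Consider a map between these products,
with argument $(\alpha,\alpha')$. Condition \eqref{NA} for $r\le s$ says that its
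first component depends on $\alpha$ alone and belongs to $\Sc_{t,s}$. Given this,
\eqref{NA} for $r>s$ says that, for each fixed $\alpha$, its second component
belongs to $\Sc_{s,\tau}$. Thus $\Sc_{t,\tau}$ consists exactly of the maps
\[
(\alpha,\alpha')\longmapsto\big(\beta[\alpha],\beta'_\alpha[\alpha']\big),
\]
where $\beta\in\Sc_{t,s}$ and $(\beta'_\alpha)_{\alpha\in\Ac_{t,s}}$ is an arbitrary
family in $\Sc_{s,\tau}$. Now any real function $F$ on a product of nonempty sets
satisfies
\begin{equation}\label{swap}
\inf_{(y_x)}\ \sup_x\ F(x,y_x)\ =\ \sup_x\ \inf_y\ F(x,y).
\end{equation}
Indeed $\ge$ is clear, and if $c$ exceeds the right-hand side we can choose for each
$x$ some $y_x$ with $F(x,y_x)<c$. Therefore
\begin{align*}
\Val_{t,\tau}\Phi
&=\inf_\beta\ \inf_{(\beta'_\alpha)}\ \sup_\alpha\ \sup_{\alpha'}\
\Phi\big((\alpha,\alpha'),(\beta[\alpha],\beta'_\alpha[\alpha'])\big)\\
&=\inf_\beta\ \sup_\alpha\ \inf_{\beta'}\ \sup_{\alpha'}\
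\Phi\big((\alpha,\alpha'),(\beta[\alpha],\beta'[\alpha'])\big)
\ =\ \Val_{t,s}\Val_{s,\tau}\Phi. \tag*{$\Box$}
\end{align*}

\begin{Theorem}[Theorem 4.1 of \cite{CP}]\label{T:DPP}
Assume \textbf{\upshape(A1)}. For $0\le t\le s\le T$ and $\xi\in L^q(\Gc_t)$,
\begin{align*}
v(t,\xi)&=\inf_{\beta[\cdot]\in\Bc_{\rm str}}\sup_{\alpha\in\Ac}
\Big\{R_{t,s}(\xi,\alpha,\beta[\alpha])
+v\big(s,X_s^{t,\xi,\alpha,\beta[\alpha]}\big)\Big\},\\
u(t,\xi)&=\sup_{\alpha[\cdot]\in\Ac_{\rm str}}\inf_{\beta\in\Bc}
\Big\{R_{t,s}(\xi,\alpha[\beta],\beta)
+u\big(s,X_s^{t,\xi,\alpha[\beta],\beta}\big)\Big\}.
\end{align*}
\end{Theorem}
\pf
By the lemma, $\Val_{0,T}=\Val_{0,t}\Val_{t,s}\Val_{s,T}$, and each factor fixes
constants. So $\Val_{0,T}=\Val_{t,s}$ on functions that depend only on the controls
on $(t,s]$. In particular $v(r,\eta)=\Val_{r,T}J(r,\eta)$ for all $(r,\eta)$. As
$R_{t,s}$ and $X_s$ depend only on the controls on $(t,s]$, \eqref{flow} gives
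\begin{equation}\label{DPP}
\begin{split}
v(t,\xi)&=\Val_{t,s}\Val_{s,T}\big[R_{t,s}+J(s,X_s)\big]\\
&=\Val_{t,s}\big[R_{t,s}+v(s,X_s)\big]\ =\ \Val_{0,T}\big[R_{t,s}+v(s,X_s)\big],
\end{split}
\end{equation}
which is the assertion.
\ep

\section{Properties of the value functions}\label{S:Prop}

In the rest of the paper, except the Appendix, we assume \textbf{(A1)} and
\textbf{(A2)}. The aim of this section is to transfer the DPP to the Wasserstein
space.

\begin{Proposition}\label{P:Cont}
Let $t_k\to t$, and let $\xi_k\in L^q(\Gc_{t_k})$ converge in $L^q$ to
$\xi\in L^q(\Gc_t)$. Then $v(t_k,\xi_k)\to v(t,\xi)$, and likewise for $u$.
\end{Proposition}
\pf
The variables $|X_r^{t,\xi,\alpha,\beta}|^q$ are uniformly integrable as
$r,\alpha,\beta$ vary. For bounded $\xi$ this follows from the first estimate in
\eqref{est} with $p=2q$, and the last estimate extends it to every $\xi$.

For each $k$ take any pair of controls and any time $r_k\ge t\vee t_k$. Let $\eta_k$
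and $\eta_k'$ be the resulting states at time $r_k$, started from $(t,\xi)$ and from
$(t_k,\xi_k)$. Restarting both at $t\vee t_k$, we get $\|\eta_k-\eta'_k\|_q\to0$
from \eqref{est}. So both sequences have uniformly integrable $q$-th powers, and
their laws lie in a compact subset of $\Ps_q$. On compact subsets of
$\R^n\times\Ps_q$ the continuity in \textbf{(A2)} is uniform. Hence
\[
\sup_{a,b,\nu}\big|f(\eta_k,\P_{\eta_k},a,b,\nu)-f(\eta'_k,\P_{\eta'_k},a,b,\nu)\big|
+\big|g(\eta_k,\P_{\eta_k})-g(\eta'_k,\P_{\eta'_k})\big|\ \longrightarrow\ 0
\]
in probability, and in $L^1$ by the growth condition. The times between $t$ and
$t_k$ contribute $O(|t-t_k|)$ to the payoff. Thus $J(t_k,\xi_k)\to J(t,\xi)$
uniformly in the controls, and the values converge.
\ep

Call a probability space \emph{standard} if its $\sigma$-algebra is generated, up to
null sets, by a random variable with an atomless law on a Polish space. If this
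variable is uniform on $[0,1]$, call it a \emph{generator}. The spaces
$(\Omega,\Gc,\P)$ and $(\Omega,\Gc_t,\P)$ are standard. We use the isomorphism
theorem (Theorem 17.41 in \cite{Ke}): an atomless probability on a Borel subset of a
Polish space is carried to Lebesgue measure on $[0,1]$ by a Borel isomorphism.

\begin{Lemma}\label{L:Gen}
A finitely valued random vector $Y$ on a standard space can be written as
$Y=\chi(U)$ a.s., where $U$ is a generator and the step function $\chi$ depends only
on the law of $Y$.
\end{Lemma}
\pf
List the atoms $y_i$ of the law in lexicographic order. Cut $[0,1]$ into consecutive
intervals $I_i$ of lengths $\P(Y=y_i)$ and put $\chi=y_i$ on $I_i$. On $\{Y=y_i\}$,
define $U$ by the isomorphism theorem, with target $I_i$.
\ep

Fix $t<T$ and a generator $U$ of $\Gc_t$. Let $m$ be the product of the Lebesgue and
Wiener measures on $\Lambda:=[0,1]\times C([0,1];\R^d)$, and define
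\[
Z_r:=\bigg(U,\ \Big(\frac{W_{t+\theta(r-t)}-W_t}{\sqrt{r-t}}\Big)_{0\le\theta\le1}
\bigg),\qquad t<r\le T.
\]
The process $Z$ is continuous and adapted. Each $Z_r$ has the same law $m$, and
generates $\Gc_r$ up to null sets.

\begin{Lemma}\label{L:Scale}
For $t<s\le T$, the formula $\alpha_r=a(r,Z_r)$ defines a bijection between the
Borel maps $a\colon(t,s]\times\Lambda\to A$, modulo $dr\otimes dm$-null sets, and
$\Ac_{t,s}$. The same holds for $B$.
\end{Lemma}
\pf
The map $(r,\omega)\mapsto(r,Z_r(\omega))$ is progressive and carries
$dr\otimes d\P$ to $dr\otimes dm$. So the correspondence is well defined and
injective. To see that it is onto, regard $A$ as a Borel subset of $[0,1]$. Given
$\alpha$, let $a(r,Z_r)$ be its conditional expectation given $(r,Z_r)$, under
$dr\otimes d\P$. Test this against $1_I(r)1_D(Z_r)$, with $I$ an interval and $D$ in
a countable algebra generating the Borel sets of $\Lambda$. We get
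$a(r,Z_r)=\E[\alpha_r|Z_r]=\alpha_r$ a.s., for almost every $r$. Finally, change $a$
on a null set so that it takes values in $A$.
\ep

\begin{Proposition}\label{P:Law}
There are continuous functions $\mathscr V,\mathscr U$ on $[0,T]\times\Ps_q$ such
that $v(t,\xi)=\mathscr V(t,\P_\xi)$ and $u(t,\xi)=\mathscr U(t,\P_\xi)$ for all
$t\in[0,T]$ and $\xi\in L^q(\Gc_t)$.
\end{Proposition}
\pf
Law invariance is clear for $t=T$. Let $t<T$, and let $\xi=\chi(U)$ be finitely
valued, as in Lemma \ref{L:Gen}. By Lemma \ref{L:Scale}, controls on $(t,T]$ become
maps $a,b$ on $(t,T]\times\Lambda$, and strategies become the non-anticipative maps
$a\mapsto b$. This description does not involve $U$. Nor does the payoff of $(a,b)$.
Indeed, the initial condition and the controls are fixed functionals of
$(U,(W_r-W_t)_{r\ge t})$, a pair whose law is the same for every generator; hence so
are the Picard iterates and the solution of \eqref{state}. Thus
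$v(t,\xi)=\Val_{t,T}J(t,\xi)$ is determined by $t$ and $\chi$, that is, by $t$ and
$\P_\xi$.

Let $\pi_k$ round each coordinate towards zero onto $2^{-k}\mathbb Z\cap[-k,k]$. If
$\P_\xi=\P_{\xi'}$, we have shown that $v(t,\pi_k\xi)=v(t,\pi_k\xi')$, and
Proposition \ref{P:Cont} gives $v(t,\xi)=v(t,\xi')$. By Skorokhod's theorem, a
convergent sequence in $\Ps_q$ consists of the laws of a convergent sequence in
$L^q(\Gc)$. So Proposition \ref{P:Cont} also gives the continuity of $\mathscr V$.
\ep

Substituting in Theorem \ref{T:DPP}, we obtain the DPP on the Wasserstein space.

\begin{Corollary}
For $0\le t\le s\le T$ and $\xi\in L^q(\Gc_t)$ with law $\mu$,
\[
\mathscr V(t,\mu)=\inf_{\beta[\cdot]\in\Bc_{\rm str}}\sup_{\alpha\in\Ac}
\Big\{R_{t,s}(\xi,\alpha,\beta[\alpha])
+\mathscr V\big(s,\P_{X_s^{t,\xi,\alpha,\beta[\alpha]}}\big)\Big\},
\]
and symmetrically for $\mathscr U$.
\end{Corollary}

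\section{Bellman-Isaacs dynamic programming equations}\label{S:BI}

Let $q=2$ and put
\[
H(x,\mu,a,b,\nu,p,M)=\Big(\gamma\cdot p+\tfrac12\tr(\sigma\sigma^\top M)+f\Big)
(x,\mu,a,b,\nu).
\]
A \emph{triple} on a probability space is $Y=(\xi,P,M)$, where $\xi,P$ are square
integrable with values in $\R^n$, and $M$ is bounded with values in
$\R^{n\times n}$. We write $Y_k\to Y$ if $(\xi_k,P_k)\to(\xi,P)$ in $L^2$ and the
$M_k$ are uniformly bounded and converge to $M$ in probability. For random variables
$a,b$ on the same space, with values in $A,B$, set
\[
K(Y,a,b)=\E\,H\big(\xi,\P_\xi,a,b,\P_{(a,b)},P,M\big),
\]
and let ${\bf H}_-(Y)=\sup_a\inf_bK(Y,a,b)$ and ${\bf H}_+(Y)=\inf_b\sup_aK(Y,a,b)$.

\begin{Lemma}\label{L:Ham}
If $Y_k\to Y$, then $K(Y_k,a,b)\to K(Y,a,b)$ uniformly in $(a,b)$. On standard
spaces, ${\bf H}_\pm(Y)$ depends only on the law of $Y$, and not on the space.
\end{Lemma}
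\pf
The function $H$ is continuous in $(x,\mu,p,M)$, uniformly with respect to
$(a,b,\nu)$, and $|H|\le C(1+|x|^2+|p|^2)$ when $\|\mu\|_2$ and $M$ are bounded. So
the supremum over $(a,b,\nu)$ of the difference of the integrands tends to zero in
probability and is uniformly integrable. This proves the first claim. If $Y=\chi(U)$
is as in Lemma \ref{L:Gen}, then $a$ and $b$ range over the Borel functions of $U$,
so ${\bf H}_\pm(Y)$ depends only on $\chi$. In general use $\pi_kY\to Y$.
\ep

The next lemma solves the game with frozen coefficients. It uses the Jankov-von
Neumann theorem (Theorems 18.1 and 21.10 in \cite{Ke}): a Borel subset of a product
of two Polish spaces, with all vertical sections nonempty, contains the graph of a
universally measurable map.

\begin{Lemma}\label{L:Frozen}
For every $\Gc$-measurable triple $Y$ and $0\le t<s\le T$,
\[
\Val_{t,s}\int_t^sK(Y,\alpha_r,\beta_r)\,dr=(s-t)\,{\bf H}_-(Y).
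\]
\end{Lemma}
\pf
Let ${\bf A}=L^0(\Lambda,m;A)$ and ${\bf B}=L^0(\Lambda,m;B)$, which are Polish for
convergence in probability. By Lemma \ref{L:Scale} and the usual identification
$L^0((t,s]\times\Lambda;A)=L^0((t,s];{\bf A})$, controls are the Lebesgue measurable
paths $r\mapsto a_r\in{\bf A}$ and $r\mapsto b_r\in{\bf B}$. Write $Y=y(U)$ and
regard $y$ as a triple on $(\Lambda,m)$. Since $Z_r$ has law $m$,
\[
K(Y,\alpha_r,\beta_r)=K(y,a_r,b_r)\quad\text{for a.e.\ }r,
\]
and ${\bf H}_-(y)={\bf H}_-(Y)$ by Lemma \ref{L:Ham}. Constant paths $a_r\equiv a$
give the inequality $\ge$.

The function $K(y,\cdot,\cdot)$ is Borel on ${\bf A}\times{\bf B}$, because it is a
Borel function of the law of $(y,a,b)$, which is continuous in $(a,b)$. So for
$\eps>0$ there is a universally measurable $\psi\colon{\bf A}\to{\bf B}$ with
$K(y,a,\psi(a))\le{\bf H}_-(y)+\eps$ for all $a$. The path $b_r=\psi(a_r)$ is
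Lebesgue measurable and depends on $(a_r)$ in a non-anticipative way. This strategy
gives the inequality $\le$ as $\eps\downarrow0$.
\ep

\noindent\textbf{The equation on $\Ps_2$.}
We use the Lions derivative, see \cite{CD}. A function $\vartheta$ on $\Ps_2$ is of
class $\mathcal C_b^2$ if the following conditions hold. Its lift
$\eta\mapsto\vartheta(\P_\eta)$ is $C^1$ on $L^2$, with gradient
$\partial_\mu\vartheta(\P_\eta)(\eta)$. The map $\partial_\mu\vartheta(\mu)(x)$ has
a version, differentiable in $x$, such that $\partial_\mu\vartheta$ and
$\partial_x\partial_\mu\vartheta$ are jointly continuous at each $(\mu,x)$ with
$x\in\operatorname{supp}\mu$. Their norms, in $L^2(\mu)$ and $L^\infty(\mu)$
respectively, are bounded for $\mu$ in a compact set. It follows that the triple
\[
Y_\vartheta(\eta):=\big(\eta,\ \partial_\mu\vartheta(\P_\eta)(\eta),\
\partial_x\partial_\mu\vartheta(\P_\eta)(\eta)\big)
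\]
satisfies $Y_\vartheta(\eta_k)\to Y_\vartheta(\eta)$ whenever $\eta_k\to\eta$ in
$L^2$. For the state process, It\^o's formula for flows of laws (Theorem 5.99 in
\cite{CD}) reads
\begin{equation}\label{Ito}
R_{t,s}+\vartheta(\P_{X_s})-\vartheta(\P_\xi)
=\int_t^sK\big(Y_\vartheta(X_r),\alpha_r,\beta_r\big)\,dr.
\end{equation}
(The cited theorem is for It\^o processes with drift in $L^2$ and volatility in
$L^4$. Truncate the process $\sigma(\Theta_r)$ and pass to the limit, using the
continuity of $Y_\vartheta$ and the bounds on compact sets.) The lower and upper
Bellman-Isaacs equations of \cite{CP} are
\begin{equation}\label{BI}
-\partial_t\varphi(t,\mu)-{\bf H}_\mp\big(Y_{\varphi(t,\cdot)}(\xi)\big)=0,\qquad
\varphi(T,\mu)=\int g(x,\mu)\,\mu(dx).
\end{equation}
Here $\xi\in L^2(\Gc)$ has law $\mu$, and its choice is irrelevant by Lemma
\ref{L:Ham}. Test functions are the continuous $\varphi$ such that
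$\partial_t\varphi$ is continuous and $\varphi(t,\cdot)\in\mathcal C_b^2$ for each
$t$.

\medskip
\noindent\textbf{The equation on $L^2(\Gc)$.}
In \cite{CP} a Hessian $Q$ enters the lifted equation through
$\E[Q(\sigma N)\cdot\sigma N]$, for a normalized noise $N$ independent of $\xi$.
With a fixed $N$ the viscosity property fails (see the Appendix), so we average over
$N$. Fix a generator $\Gamma$ of $\Gc$, and let $C_{k,i}$, $1\le i\le2^k$, be the
events that $\Gamma$ lies in the dyadic intervals of length $2^{-k}$. For a bounded
self-adjoint operator $Q$ on $L^2(\Gc)$, define symmetric random matrices $M_k$ by
\[
M_kx\cdot x=2^k\,\E\big[Q(x1_{C_{k,i}})\cdot x1_{C_{k,i}}\big]
\quad\text{on }C_{k,i},\qquad x\in\R^n.
\]
Their operator norms are at most $\|Q\|$, so some subsequence converges weak$^*$ in
$L^\infty$. Any such limit $M$ is called a \emph{diagonal} of $Q$; this is the
diagonal process of operator theory, see \cite{KS}. The lifted equations are
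\begin{equation}\label{BIlift}
-\partial_t\phi(t,\xi)-{\bf H}_\mp\big(\xi,D\phi(t,\xi),M\big)=0,\qquad
\phi(T,\xi)=\E\,g(\xi,\P_\xi),
\end{equation}
where $M$ is any diagonal of $D^2\phi(t,\xi)$. Test functions are the continuous
$\phi$ such that $\partial_t\phi$ is continuous and $\phi(t,\cdot)$ is $C^2$ on
$L^2(\Gc)$ for each $t$. They need not be law invariant.

\begin{Remark}{\rm
Let $N$ range over the $\{-1,1\}^d$-valued variables that are constant on each
$C_{k,i}$. If the random matrix $\Sigma$ is constant on these events too, the
average of $\E[Q(\Sigma N)\cdot\Sigma N]$ over $N$ is
$\E\tr(\Sigma\Sigma^\top M_k)$. So \eqref{BIlift} is the equation of \cite{CP} with
the noise averaged out. When $\sigma=0$ the two equations coincide.\epR}
\end{Remark}

The increments of the state do not lie in $L^2(\Gc)$, where the test functions for
\eqref{BIlift} are defined. The following lemma deals with this point and is not
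needed for \eqref{BI}.

\begin{Lemma}\label{L:Transfer}
Let $\vartheta$ be continuous on $\Ps_2$, let $\xi,P\in L^2(\Gc)$, let $M$ be a
diagonal of $Q$, and let $\eps,\delta>0$. Suppose that, for all $\Delta\in L^2(\Gc)$
with $\|\Delta\|_2<\delta$,
\[
\vartheta(\P_{\xi+\Delta})\le
\E\big[P\cdot\Delta+\eps|\Delta|^2+\tfrac12Q\Delta\cdot\Delta\big].
\]
Then, for all $\Delta\in L^2(\Gc_T)$ with $\|\Delta\|_2<\delta$, writing
$\bar\Delta=\E[\Delta|\Gc]$ and $\Delta^\circ=\Delta-\bar\Delta$,
\[
\vartheta(\P_{\xi+\Delta})\le\E\big[P\cdot\Delta+\eps|\Delta|^2
+\tfrac12Q\bar\Delta\cdot\bar\Delta+\tfrac12M\Delta^\circ\cdot\Delta^\circ\big].
\]
\end{Lemma}
\pf
Both sides are continuous in $\Delta$. So we may assume that $\Delta=F(\Gamma,W)$,
where $F$ is finitely valued and, in its first argument, constant on the dyadic
intervals of some level $k_0$. Take independent copies $W^i$ of $W$ on an auxiliary
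space $(\Omega',\P')$. For $k\ge k_0$ define a random element of $L^2(\Gc)$ by
\[
\Delta_k=\sum_i1_{C_{k,i}}F(\Gamma,W^i).
\]
Let $I$ be a dyadic interval and $x$ a value of $F$. For large $k$, the quantity
$\P(\Gamma\in I,\Delta_k=x)$ has $\P'$-mean $\P(\Gamma\in I,\Delta=x)$ and variance
at most $2^{-k}$, so it converges $\P'$-a.s. By density, $\P'$-a.s.\ we have
$\E[\eta1_{\{\Delta_k=x\}}]\to\E[\eta1_{\{\Delta=x\}}]$ for all $x$ and all
integrable $\Gc$-measurable $\eta$. Consequently
$\P_{\xi+\Delta_k}\to\P_{\xi+\Delta}$ in $\Ps_2$,
$\E[P\cdot\Delta_k]\to\E[P\cdot\Delta]$ and $\|\Delta_k\|_2\to\|\Delta\|_2$. Along
the subsequence that defines $M$, the hypothesis gives
\[
\vartheta(\P_{\xi+\Delta})\le\E\big[P\cdot\Delta+\eps|\Delta|^2\big]
+\tfrac12\liminf_k\E[Q\Delta_k\cdot\Delta_k],\qquad\P'\text{-a.s.}
\]
By independence of the $W^i$, we have $\E'\E[Q\Delta_k\cdot\Delta_k]
=\E[Q\bar\Delta\cdot\bar\Delta+M_k\Delta^\circ\cdot\Delta^\circ]$. The $\Delta_k$
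are uniformly bounded, so Fatou's lemma finishes the proof.
\ep

A continuous function $w$ is a \emph{viscosity solution} of \eqref{BI} or
\eqref{BIlift} if it satisfies the terminal condition and the following holds.
Whenever $w$ minus a test function has a maximum (resp.\ minimum) at a point with
$t<T$, the left-hand side of the equation, computed on the test function at that
point, is $\le0$ (resp.\ $\ge0$).

\begin{Theorem}\label{T:Visco}
Assume \textbf{\upshape(A1)} and \textbf{\upshape(A2)}, with $q=2$.

\noindent{\rm1)} $\mathscr V$ and $\mathscr U$ are viscosity solutions of
\eqref{BI}, with ${\bf H}_-$ and ${\bf H}_+$ respectively.

\noindent{\rm2)} $v$ and $u$ are viscosity solutions of \eqref{BIlift}, with
${\bf H}_-$ and ${\bf H}_+$ respectively.
\end{Theorem}
\pf
The terminal conditions are clear and continuity has been proved. We treat a
maximum; for a minimum, reverse the inequalities and the sign of $\eps$. Let the
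maximum be at $(t,\P_\xi)$ in case 1) and at $(t,\xi)$ in case 2), with
$\xi\in L^2(\Gc)$. Let $c$ be the time derivative of the test function there, and
let $Y=(\xi,P,M)$ be the triple that appears in the equation. All error terms below
are uniform in the controls, as $s\downarrow t$. It suffices to prove that
\begin{equation}\label{goal}
R_{t,s}+v(s,X_s)-v(t,\xi)\le c\,(s-t)+\int_t^sK(Y,\alpha_r,\beta_r)\,dr+o(s-t).
\end{equation}
Indeed, apply the monotone operator $\Val_{t,s}$. The left-hand side gives $0$ by
\eqref{DPP}, and the right-hand side gives $(s-t)(c+{\bf H}_-(Y))+o(s-t)$ by Lemma
\ref{L:Frozen}. Hence $-c-{\bf H}_-(Y)\le0$.

\medskip
\noindent\emph{Proof of \eqref{goal} in case} 1). Put $\vartheta=\varphi(t,\cdot)$.
The maximum property and the continuity of $\partial_t\varphi$ give
\[
v(s,X_s)-v(t,\xi)\le c\,(s-t)+\vartheta(\P_{X_s})-\vartheta(\P_\xi)+o(s-t).
\]
Add $R_{t,s}$ and use \eqref{Ito}. By \eqref{est}, $Y_\vartheta(X_r)\to Y$ along
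every sequence of controls and of times $r\downarrow t$. So Lemma \ref{L:Ham} lets
us replace $Y_\vartheta(X_r)$ by $Y$, at a cost $o(s-t)$.

\medskip
\noindent\emph{Proof of \eqref{goal} in case} 2). Fix $\eps>0$. By Taylor's formula,
there is $\delta>0$ such that Lemma \ref{L:Transfer} applies to $Q=D^2\phi(t,\xi)$
and $\vartheta=\mathscr V(s,\cdot)-v(t,\xi)-(c+\eps)(s-t)$, for all $s\ge t$ close
to $t$. Take $\Delta=X_s-\xi$. In $L^2$ we have $\bar\Delta=O(s-t)$ and
$\Delta^\circ=\int_t^s\sigma(\Theta_r)\,dW_r+O(s-t)$. As $P$ and $M$ are
$\Gc$-measurable, the lemma and It\^o's isometry bound the left-hand side of
\eqref{goal} by
\[
(c+C\eps)(s-t)+\int_t^sK\big((X_r,P,M),\alpha_r,\beta_r\big)\,dr
+O\big((s-t)^{3/2}\big),
\]
with $C$ independent of $\eps$. Replace $X_r$ by $\xi$, using Lemma \ref{L:Ham}.
Since $\eps$ is arbitrary, \eqref{goal} follows.
\ep

\appendix
\section*{Appendix. Three counterexamples}

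These examples explain the three amendments listed in the Introduction. In all of
them $T=d=1$, $q=2$, $f=0$, and $B$ is a singleton. We write $\bar\mu$ for the mean
of $\mu$.

\medskip
\noindent\emph{Law invariance fails under} \textbf{(A1)} \emph{alone.} This is a
variant of an example in Section 3 of \cite{CGKPR}. Take $n=2$, $A=\{0,1\}$,
$\gamma=(0,a)$, $\sigma=0$ and $g=1_{\{\mu=\mu_*\}}$, where $\mu_*$ is the uniform
law on $[0,1]\times\{0,1\}$. Let $\Gamma$ be a generator of $\Gc$. Starting from
$(2\Gamma\bmod1,\,0)$ at time $0$, the control $1_{\{\Gamma>1/2\}}$ earns $1$. The
initial condition $(\Gamma,0)$ has the same law. To earn $1$ from it, the variable
$\zeta=\int_0^1\alpha_r\,dr$ must be uniform on $\{0,1\}$ and independent of
$\Gamma$. But $\zeta\in\{0,1\}$ forces $\zeta=\eps^{-1}\int_0^\eps\alpha_r\,dr$ for
all $\eps\in(0,1]$. So $\zeta$ is measurable for $\bigcap_{\eps>0}\Gc_\eps=\Gc_0$,
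and is a.s.\ a function of $\Gamma$. Hence $v(0,(\Gamma,0))=0$.

\medskip
\noindent\emph{Separate regularity of test functions is not enough.} Take $n=1$,
$\gamma=1$, $\sigma=0$ and $g=|\bar\mu-1|$, so that
$\mathscr V(t,\mu)=|\bar\mu-t|$. Let
\[
\varphi(t,\mu)=\frac{(\bar\mu+t)(\bar\mu-t)^2}{2(\bar\mu^2+t^2)},\qquad
\text{with }\varphi=0\text{ if }t=\bar\mu=0.
\]
This function is continuous, smooth in each variable separately, and touches
$\mathscr V$ from below at $(0,\delta_0)$. There
$\partial_t\varphi=\partial_\mu\varphi=\frac12$, so the supersolution inequality
would read $-1\ge0$.

\medskip
\noindent\emph{The lifted equation fails with a fixed noise $N$.} Take $n=1$,
$A=\{-1,1\}$, $\gamma=0$, $\sigma=a$ and $g=\bar\mu^2$. Then $v(t,\xi)=(\E\xi)^2$ is
itself a test function, with $\partial_tv=0$ and Hessian $Q\eta=2\E\eta$. Every
centered $N\in L^2(\Gc)$ with unit variance is independent of $\xi=0$, and there the
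lifted Hamiltonian of \cite{CP} equals $\sup_a(\E[aN])^2=(\E|N|)^2>0$. So $v$ is not
a supersolution of that equation. The diagonal of this $Q$ is $0$, in agreement with
Theorem \ref{T:Visco}.

\end{document}
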